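\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbf F}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\n}{\noindent}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
Cohomological invariants mod 2 of Weyl groups: a uniform proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Fix a reduced root system spanning a euclidean space $V$, with Weyl group $G$, and a field $k_0$ of characteristic $\neq 2$. For an extension $k$ of $k_0$, write $\Gamma_k$ for the absolute Galois group and put $H^\bullet(k)=\bigoplus_n H^n(k,\F_2)$. We view a $G$-torsor over $k$ as a continuous homomorphism $\varphi:\Gamma_k\to G$, taken up to conjugation. An {\it invariant} $a$ attaches to every such $\varphi$ a class $a(\varphi)\in H^\bullet(k)$, compatibly with extensions of $k$, cf.\ [S], \S4. The invariants form a graded $H^\bullet(k_0)$-algebra $I_G=\Inv_{k_0}(G)$.

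\smallskip
Call $g\in G$ an {\it involution} if $g^2=1$. Put $V_g=\ker(g+1)$ and $\deg g=\dim V_g$; the reflections are the involutions of degree 1. Let $\Sigma_G$ be the set of conjugacy classes of involutions.

\medskip
\n{\bf Theorem A} (Serre [S18]). {\it The $H^\bullet(k_0)$-module $I_G$ is free, with a canonical basis $(e(\sigma))_{\sigma\in\Sigma_G}$ in which $e(\sigma)$ is homogeneous of degree $\deg\sigma$.}

\medskip
The proof below treats all root systems and all characteristics $\neq2$ at once. It needs neither the classification of root systems nor Milnor's conjecture. Its two main points are a closed formula for $e(\sigma)$, and the use of the torus of the weight lattice in place of the reflection representation. Earlier work is discussed in the Note at the end.

\bigskip
\n{\bf The map $e$ and the scalar product.}

\smallskip
A class $z\in H^n(G,\F_2)$ defines an invariant $\varphi\mapsto\varphi^*z$ of degree $n$. Let $\sigma\in\Sigma_G$ have degree $n$, and choose $g\in\sigma$. The centralizer $Z(g)$ acts on the $n$-dimensional real space $V_g$, so there is a top Stiefel--Whitney class $w_n(V_g)\in H^n(Z(g),\F_2)$. {\it We define $e(\sigma)$ to be the invariant given by the corestriction}
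\begin{equation}
\varepsilon(\sigma)=\cor_{Z(g)}^{G}\,w_n(V_g)\ \in\ H^n(G,\F_2).
\end{equation}
This class does not depend on $g$, since inner automorphisms act trivially on $H^n(G,\F_2)$.

\smallskip
A {\it frame} is a set $F$ of pairwise commuting reflections; the lines $V_s$, $s\in F$, are then orthogonal. The group $C_F$ generated by $F$ is called a {\it cube}; it is an $\F_2$-vector space with basis $F$. The product $s_F$ of the elements of $F$ is an involution of degree $|F|$, and we say that $F$ is a {\it splitting} of $s_F$.

For an involution $g$, let $G_g^+$ and $G_g^-$ be the subgroups of $G$ fixing pointwise $V_g$ and $V_g^\perp$ respectively. They centralize $g$. They are generated by reflections ([B], V.3.3, prop.~2), so they are Weyl groups. {\it Every frame $F\subset G_g^-$ extends to a splitting of $g$.} Indeed, if $h=gs_F\neq1$, then $G_h^-$ is nontrivial, so it contains a reflection. This reflection can be added to $F$, because $V_h=V_g\cap V_{s_F}^\perp$. In particular, splittings exist.

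\smallskip
Let $(\alpha_s)_{s\in F}$ be the basis of $H^1(C_F,\F_2)$ dual to $F$, and put $\alpha_J=\prod_{s\in J}\alpha_s$ for $J\subset F$. Over any base field of characteristic $\ne2$, the $\alpha_J$ form a basis of the invariants of $C_F$ ([S], 16.4). For $a\in I_G$, let $\pair aF\in H^\bullet(k_0)$ be the coefficient of $\alpha_F$ in the restriction $a|C_F$. It is unchanged when $F$ is conjugated. Restricting further to the subgroups $C_J$ shows that
\begin{equation}
a|C_F=\sum_{J\subset F}\pair aJ\,\alpha_J .
\end{equation}

\n{\bf Proposition.} {\it The element $\pair aF$ depends only on $a$ and on the involution $s_F$.}

\medskip
We may therefore write $\pair a\sigma=\pair aF$, where $\sigma$ is the class of $s_F$. This is the scalar product of [S18]; it is $H^\bullet(k_0)$-linear in $a$.

\medskip
\n{\bf Theorem B.}

(i) {\it An invariant whose scalar products with all the $\sigma\in\Sigma_G$ vanish is zero.}

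(ii) {\it The product $\pair{e(\sigma)}{\tau}$ equals $1$ if $\tau=\sigma$, and $0$ otherwise.}

\medskip
Theorem A follows: the $e(\sigma)$ are independent by (ii), and $a=\sum_\sigma\pair a\sigma e(\sigma)$ by (i) and (ii). Since (i) and (ii) characterize the $e(\sigma)$, formula (1) gives exactly the basis of [S18].

\bigskip
\n{\bf Preliminaries.}

\smallskip
We use the following general facts. In (a) and (b), $v$ is a discrete valuation on a field $K$, trivial on a subfield $k\supset k_0$, with completion $K_v$ and residue field $\kappa$. The class of $f\in K^\times$ in $H^1(K,\F_2)$ is written $(f)$.

\smallskip
(a) The residue map $r_v:H^\bullet(K)\to H^{\bullet-1}(\kappa)$ factors through $H^\bullet(K_v)$. For $z\in H^\bullet(k)$ and $f\in K^\times$, one has $r_v(z)=0$ and $r_v((f)z)=v(f)z$ ([S], \S7).

\smallskip
(b) If $\varphi:\Gamma_K\to G$ is trivial on the inertia group of $v$, then $r_v(a(\varphi))=0$ for every $a\in I_G$ (Rost; see [S], \S11).

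\smallskip
(c) A class in $H^\bullet(k(X_1,\dots,X_r))$ with residue $0$ along every irreducible hypersurface of affine $r$-space comes from $H^\bullet(k)$ ([S], 10.1).

\smallskip
(d) If $L$ is the function field of a $k$-variety with a smooth rational point, then $H^\bullet(k)\to H^\bullet(L)$ is injective. [The field $L$ embeds in $k((X_1))\cdots((X_r))$, and each step of this tower is injective on cohomology by (a).]

\medskip
\n{\bf Lemma 1} (cf.\ [S], 16.5). {\it Let $G'$ be a finite group. Every invariant $a$ of $C_F\times G'$ can be written uniquely as $\sum_{J\subset F}\alpha_Jb_J$, with $b_J\in I_{G'}$.}

\smallskip
\n{\it Proof.} For a $G'$-torsor $\varphi$ over $k$, the map $\theta\mapsto a(\theta,\varphi)$ is an invariant of $C_F$ over $k$. It therefore equals $\sum\alpha_Jb_J(\varphi)$, for unique $b_J(\varphi)\in H^\bullet(k)$. By uniqueness, the $b_J$ are compatible with extensions of $k$. \hfill$\square$

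\medskip
Apply this to the restriction of $a\in I_G$ to the subgroup $C_F\times G^+_{s_F}$, and write $\partial_Fa$ for the invariant $b_F$ of $G^+_{s_F}$. For every frame $F'\subset G^+_{s_F}$, we have
\begin{equation}
\pair a{F\cup F'}=\pair{\partial_Fa}{F'}.
\end{equation}

\medskip
\n{\bf Proof of the Proposition.}

\smallskip
We begin with the dihedral group $D$ of order 8. It is the group of signed permutations of two coordinates, generated by the reflections $s=\operatorname{diag}(-1,1)$ and $s'$, where $s'$ exchanges the coordinates. The element $-1$ has two splittings, $F=\{s,-s\}$ and $F'=\{s',-s'\}$.

\medskip
\n{\bf Lemma 2.} {\it Every $a\in I_D$ satisfies $\pair aF=\pair a{F'}$.}

\smallskip
\n{\it Proof.} The lemma holds for $1$, for the characters $D\to\F_2$, and for the class $w_2$ of the plane, whose restrictions to the two cubes are $\alpha_F$ and $\alpha_{F'}$. Subtracting an $H^\bullet(k_0)$-linear combination of these, we may assume that $\pair aJ=0$ for $J=\varnothing,\{s\},\{s'\},F$. Since $-s$ is conjugate to $s$ and $-s'$ to $s'$, formula (2) gives
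\[
a|C_F=0,\qquad a|C_{F'}=\lambda\,\alpha_{s'}\alpha_{-s'},\qquad\text{with }\lambda\in H^\bullet(k_0).
\]
We must show that $\lambda=0$.

Let $c,t$ be indeterminates, and put $k=k_0(c)$ and $K=k(t)$. In a separable closure of $K$, choose $x,y_+,y_-$ with
\[
x^2=t,\qquad y_\pm^2=c\pm x+x^2 .
\]
The action of $\Gamma_K$ on $\{\pm y_+,\pm y_-\}$ is a homomorphism $\varphi:\Gamma_K\to D$; other choices of the square roots give conjugate homomorphisms. We compute the residue of $a(\varphi)$ at each place $v$ of $K/k$.

\smallskip
{\it The place $t=0$.} Write $c+x+x^2=c\,h(x)^2$ with $h\in k[[x]]$, and take $y_\pm=\sqrt c\;h(\pm x)$. An element of $\Gamma_{K_v}$ which multiplies $\sqrt c$ by $(-1)^i$ and $x$ by $(-1)^j$ acts as $(s')^{i+j}(-s')^i$. So $a(\varphi)=\lambda\,(ct)(c)$ over $K_v$, and the residue is $\lambda\,(c)$.

\smallskip
{\it The place $t=\infty$.} Here $c+x+x^2$ is a square in $K_v(x)=k((1/x))$. Take $y_+$ in that field, and let $y_-$ be its conjugate over $K_v$. Then $\varphi(\Gamma_{K_v})\subset\{1,s'\}$, so $a(\varphi)=0$ over $K_v$.

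\smallskip
{\it The other places.} Here $t$ is a unit. If $y_+^2y_-^2=(c+t)^2-t$ is also a unit, then $x,y_+,y_-$ are square roots of units. So $\varphi$ is unramified, and the residue is $0$ by (b). Otherwise $t$ is a square modulo $v$, so $x\in K_v$. Then $\varphi(\Gamma_{K_v})\subset C_F$, and $a(\varphi)=0$ over $K_v$.

\smallskip
Thus $a(\varphi)-\lambda\,(c)(t)$ has no residue on the affine line. By (c) it comes from $H^\bullet(k)$, so its residue at infinity, which is $\lambda\,(c)$, vanishes too. Taking the residue of $\lambda\,(c)\in H^\bullet(k_0(c))$ at $c=0$ gives $\lambda=0$. \hfill$\square$

\medskip
We now prove the Proposition, for all $G$ and $a$, by induction on the degree of the involution $g=s_F$. The case $g=1$ is trivial, so let $g\ne1$.

For a reflection $s\in G_g^-$, choose a splitting $F$ of $g$ containing $s$, and put $\lambda(s)=\pair aF$. This does not depend on $F$: the set $F\smallsetminus\{s\}$ is a splitting of $gs$ in $G_s^+$, so we can apply (3) and the induction hypothesis to $\partial_{\{s\}}a$. It remains to show that $\lambda(s)=\lambda(s')$ for any two reflections $s,s'\in G_g^-$.

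Conjugation by $G_g^-$ permutes the splittings of $g$, so it preserves $\lambda$. We may therefore assume that $s$ and $s'$ lie in the same Sylow 2-subgroup of $G_g^-$. In a Weyl group, a product of two reflections has order $1,2,3,4$ or $6$ ([B], VI.1.3). Hence $ss'$ has order $1$, $2$ or $4$.

If the order is $1$ or $2$, some splitting of $g$ contains both $s$ and $s'$, and we are done. If it is $4$, then $s$ and $s'$ generate a copy of $D$, and $u=(ss')^2$ has the two splittings $F=\{s,us\}$ and $F'=\{s',us'\}$. Extend $F$ to a splitting $F_0\sqcup F$ of $g$. Then $D\subset G^+_{s_{F_0}}$, and $F_0\sqcup F'$ is another splitting of $g$. By (3), and by Lemma~2 applied to the restriction of $\partial_{F_0}a$ to $D$,
\[
\lambda(s)=\pair{\partial_{F_0}a}{F}=\pair{\partial_{F_0}a}{F'}=\lambda(s').\tag*{$\square$}
\]

\medskip
\n{\bf Proof of part (i) of Theorem B.}

\smallskip
By (2), it is enough to prove the {\it splitting principle}: an invariant $a\in I_G$ which vanishes on every cube is $0$. We use induction on $r=\dim V$, the case $r=0$ being trivial.

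\smallskip
\n{\it Step $1$. The invariant $a$ vanishes on the centralizer of each reflection $s$.}

An element of $Z(s)$ acts on the line $V_s$ by $\pm1$, so $Z(s)=\{1,s\}\times G_s^+$. By Lemma~1, $a|Z(s)=b+\alpha_sb'$, where $b$ and $b'$ are invariants of $G_s^+$. If $C$ is a cube of $G_s^+$, then $\{1,s\}\times C$ is a cube of $G$, so $b|C=b'|C=0$. Since $G_s^+$ has rank $<r$, we get $b=b'=0$.

\smallskip
\n{\it Step $2$. The value of $a$ on one particular torsor is constant.}

Let $P\subset V$ be the weight lattice, and let $B=k_0[P]$ be its group algebra, with basis $(X^\mu)_{\mu\in P}$. {\it The ring $A=B^G$ is a polynomial ring in $r$ variables over $k_0$}; this holds for any commutative ring of coefficients ([B], VI.3.4, th.~1). Let $K\subset E$ be the fraction fields of $A\subset B$. The extension $E/K$ is Galois with group $G$, so it defines a torsor $\psi:\Gamma_K\to G$.

Let $v$ be the valuation of $K$ given by a height one prime of $A$. Let $\mathfrak q$ be a prime of $B$ above that prime, so that $\dim B/\mathfrak q=r-1$. Its inertia group $\mathcal I$ consists of the $g\in G$ such that $gb\equiv b\pmod{\mathfrak q}$ for all $b\in B$. If $\mathcal I=1$, then $r_v(a(\psi))=0$ by (b).

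Suppose that $\mathcal I\ne1$, and consider the subgroup
\[
N=\{\mu\in P:\ X^\mu\equiv1 \pmod{\mathfrak q}\}.
\]
Since $B/\mathfrak q$ is a quotient of $k_0[P/N]$, the rank of $N$ is at most 1. For $g\in\mathcal I$ we have $(g-1)P\subset N$. Hence $N$ spans a line, and every $g\in\mathcal I$, being orthogonal, fixes the hyperplane $N^\perp$ pointwise. So $\mathcal I=\{1,s\}$ for a reflection $s$. The decomposition group $\psi(\Gamma_{K_v})$ of $\mathfrak q$ normalizes $\mathcal I$, so it lies in $Z(s)$. By Step~1, $a(\psi)=0$ over $K_v$.

All the residues of $a(\psi)$ on $\operatorname{Spec}A$ therefore vanish. By (c), $a(\psi)$ comes from an element $z$ of $H^\bullet(k_0)$.

\smallskip
\n{\it Step $3$. The invariant $a$ is zero.}

Let $\varphi:\Gamma_k\to G$ be any torsor, and let $k_s$ be a separable closure of $k$. Make $\Gamma_k$ act on $k_s[P]$ by
\[
\gamma(\xi X^\mu)=\gamma(\xi)\,X^{\varphi(\gamma)\mu}\qquad(\xi\in k_s,\ \mu\in P).
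\]
The fixed ring is the coordinate ring of a $k$-torus; let $L$ be its function field. The fraction field of $k_s[P]$ is Galois over $L$, with group $\Gamma_k$. It contains $E$, on which $\gamma\in\Gamma_k$ acts as $\varphi(\gamma)$. Hence $K\subset L$, and $\varphi$ and $\psi$ define the same torsor over $L$. So $a(\varphi)$ and $z$ have the same image in $H^\bullet(L)$.

The identity of the torus is a smooth rational point. By (d), $a(\varphi)=z$ in $H^\bullet(k)$. Taking for $\varphi$ the trivial torsor over $k_0$, which comes from the trivial cube, we find $z=0$. Thus $a=0$. \hfill$\square$

\bigskip
\n{\bf Proof of part (ii) of Theorem B.}

\smallskip
Let $n=\deg\sigma$, and let $C=C_F$ be a cube. It suffices to show that
\begin{equation}
\res^G_C\,\varepsilon(\sigma)=\sum_{J\subset F,\ s_J\in\sigma}\alpha_J .
\end{equation}
Identify $G/Z(g)$ with $\sigma$. The double coset formula ([Br], III.9.5) gives
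\[
\res^G_C\,\varepsilon(\sigma)=\sum_h\cor_{C\cap Z(h)}^{C}\ w_n\bigl(V_h|C\cap Z(h)\bigr),
\]
where $h$ runs over representatives of the orbits of $C$ acting on $\sigma$ by conjugation. For a proper subgroup $C'$ of $C$, the map $\cor_{C'}^C$ is zero: the map $\res^C_{C'}$ is surjective, because $C'$ is a direct factor, and $\cor\circ\res$ is multiplication by the even number $(C:C')$. So only the $h\in\sigma$ which commute with $C$ contribute, and each contributes $w_n(V_h|C)$.

For such an $h$, the space $V_h$ is a $C$-submodule of
\[
V=V^C\oplus\bigoplus_{s\in F}V_s .
\]
The lines $V_s$ afford the characters $\alpha_s$, which are distinct and nontrivial. Hence $V_h=(V_h\cap V^C)\oplus\bigoplus_{s\in J}V_s$ for some $J\subset F$. If $V_h\cap V^C\neq0$, then $V_h$ has a trivial summand, and its top Stiefel--Whitney class is $0$. Otherwise $h=s_J$, and that class is $\alpha_J$. Every $s_J\in\sigma$ commutes with $C$, so it occurs exactly once. This proves (4). \hfill$\square$

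\medskip
\n{\it Example.} The restriction of $w_n(V)$ to $C_F$ is $\sum_{|J|=n}\alpha_J$. So the invariant defined by $w_n(V)$ is the sum of the $e(\sigma)$ with $\deg\sigma=n$. Formula (1) separates the terms of this sum. This includes the types ${\sf D}_{2m}$, ${\sf E}_7$ and ${\sf E}_8$, for which [S18] and [H] use Witt invariants.

\bigskip
\n{\bf Change of the base field.}

\smallskip
The two descriptions of $I_G$ by universal objects in [S18] also follow.

\smallskip
\n(i) {\it Addition.} The classes $\varepsilon(\sigma)$ do not involve $k_0$. Matching the bases gives an isomorphism $I_G\simeq\Inv_{\mathbf C}(G)\otimes_{\F_2}H^\bullet(k_0)$.

\smallskip
\n(ii) {\it Multiplication.} Let $\omega\in H^1(k_0,\F_2)$ be the class of $-1$. As invariants, $\alpha_s^2=\omega\alpha_s$, so $\alpha_J\alpha_{J'}=\omega^{|J\cap J'|}\alpha_{J\cup J'}$. For each $\rho\in\Sigma_G$, fix a frame $F_\rho$ with product in $\rho$. By (4) and Theorem B,
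\[
e(\sigma)\,e(\tau)=\sum_{\rho\in\Sigma_G}\Bigl(\,\sum_{J,J'}\omega^{|J\cap J'|}\Bigr)e(\rho),
\]
where the inner sum is over the pairs with $J\cup J'=F_\rho$, $s_J\in\sigma$ and $s_{J'}\in\tau$. The coefficients are polynomials in $\omega$ which do not depend on $k_0$. Since $H^\bullet(\mathbf R)=\F_2[\omega]$, we obtain an isomorphism of graded algebras $I_G\simeq\Inv_{\mathbf R}(G)\otimes_{H^\bullet(\mathbf R)}H^\bullet(k_0)$.

\bigskip
\begin{center} References \end{center}

\n[B] N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, chap.\ IV--VI, Hermann, Paris, 1968.

\n[Br] K. S. Brown, {\it Cohomology of Groups}, GTM 87, Springer, 1982.

\n[D] J. Ducoat, {\it Cohomological invariants of finite Coxeter groups}, arXiv:1112.6283.

\n[GH] S. Gille and C. Hirsch, {\it On the splitting principle for cohomological invariants of reflection groups}, arXiv:1908.08146.

\n[H] C. Hirsch, {\it On the decomposability of mod $2$ cohomological invariants of Weyl groups}, arXiv:1805.04670.

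\n[S] J-P. Serre, {\it Cohomological invariants, Witt invariants, and trace forms}, in: S. Garibaldi, A. Merkurjev and J-P. Serre, {\it Cohomological Invariants in Galois Cohomology}, ULS 28, 1--100, AMS, 2003.

\n[S18] J-P. Serre, {\it Cohomological invariants mod $2$ of Weyl groups}, arXiv:1805.07172.

\n[S20] J-P. Serre, {\it Groupes de Coxeter finis: involutions et cubes}, arXiv:2012.03689.

\bigskip
\n{\it Note.} Theorems A and B, the scalar product and the Proposition are due to Serre [S18]. That paper states the Proposition without proof and sketches a proof of Theorem B which goes type by type. For (i), it reduces the exceptional groups to classical subgroups of odd index. For (ii), it uses Witt invariants and Milnor's conjecture in types ${\sf D}_{2m}$, ${\sf E}_7$ and ${\sf E}_8$. Hirsch [H] independently computed the invariants, also type by type, in characteristic prime to $|G|$ and with more general coefficients. Lemma 2 amounts to the case ${\sf B}_2$ of these results; it has been proved directly here. The elementary facts on involutions and cubes can be found in [S20].

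The plan of the proof of (i), by induction through the centralizers of reflections and residues on an affine space, is Serre's ([S], chap.~VII). It was carried out for reflection groups by Ducoat [D] in characteristic $0$, and by Gille and Hirsch [GH] in characteristic prime to $|G|$. These proofs use the quotient of the reflection representation, which need not be an affine space in bad characteristic. The quotient of the torus always is one, and this is what removes the restriction. Twisting a variety by a torsor, as in Step 3, and computing transfers of Euler classes by double cosets are standard techniques. I know of no earlier appearance of formula (1), nor of the torus in a proof of this splitting principle.

\end{document}
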